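# Higher Chow cycles and the intermediate cohomology of PGL₂ over CM fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a modular elliptic curve without complex multiplication over a totally real field of degree $d\ge2$, and let $E$ be a CM quadratic extension. The base change of $A$ contributes to the cohomology of $\mathrm{PGL}_2/E$ in degrees $d$ through $2d$. Under a parity hypothesis, we prove that the entire $d\times d$ period matrix in degree $d+1$ is the regulator matrix of higher Chow cycles on $A\times A$, as conjectured by Prasanna and Venkatesh. For $d=2$ we obtain the conjectured action in all degrees, together with rank two cases of Beilinson's formula. Rationality is understood over $\overline{\mathbf Q}$.

## 1. Introduction

A tempered cusp form on a group without discrete series contributes to cohomology in several degrees. Prasanna and Venkatesh [PV] conjecture that these contributions are generated from the lowest one by an exterior algebra of motivic classes. In the two extreme degrees the conjecture concerns a determinant, and can be compared with $L$-values. In the intermediate degrees it predicts the individual entries of a regulator matrix. There one has neither explicit cycles on the manifold nor, in general, any motivic classes.

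We treat the first intermediate degree for base changes of elliptic curves to CM fields. The motivic classes are constructed in the course of the proof, and no conjecture is assumed.

### 1.1. Cohomology and regulators

Let $F$ be totally real of degree $d\ge 2$, let $E=F(\sqrt{-D})$ be a CM extension, and let $\eta$ be its quadratic character. For each real place $v$, identify $E_v$ with $\mathbf C$ so that $\sqrt{-D}$ has positive imaginary part.

Let $A/F$ be a modular elliptic curve with no complex multiplication over $\overline F$. Write $\pi_A$ for its automorphic representation and $\Pi$ for the base change to $\mathrm{PGL}_2/E$. Let $\Delta$ be the discriminant of $E$ times the norm of the conductor of $A$. We assume throughout:

> **(H)** Either $d$ is odd, or $A$ has multiplicative reduction at a place that does not split in $E$.

The arithmetic manifolds $Y(K)$ of $\mathrm{PGL}_2/E$ are quotients of a product of $d$ hyperbolic 3-spaces. Put
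$$H^j=\mathrm{Hom}\Big(\Pi_f,\ \varinjlim_K H^j(Y(K),\overline{\mathbf Q})\Big),\qquad \dim H^j=\binom d{j-d}.$$
We represent classes by harmonic cusp forms. Let $*_v$ apply the Hodge star of the $v$-th factor to forms of degree one in that factor, and kill those of degree two, with the usual sign rule. The $*_v$ generate an exterior algebra, over which $H^*\otimes\mathbf C$ is free on a generator $\omega$ of $H^d$. This is the action of $\wedge^*\mathfrak a_G^*$ of [PV, §3].

Let $\mathcal M$ be the summand of $\mathrm{CH}^2((A\times A)_E,1)\otimes\overline{\mathbf Q}$ cut out by $\mathrm{Sym}^2h^1(A)$ and the character $\eta$ of $\mathrm{Gal}(E/F)$. It is the part of $H^1_{\mathcal M}(\mathrm{Ad}\,\Pi,\overline{\mathbf Q}(1))$ that can have nonzero regulator. Fix an invariant differential $\omega_A$ over $F$, and let $a_v$ be the area of $A_v(\mathbf C)$ for it. The regulator of $z=\sum(Z_i,f_i)$ has coordinates
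$$r_v(z)=\sum_i\int_{Z_{i,v}}\log|f_i|\ \xi^A_v,\qquad \xi_v^A=a_v^{-1}\,\mathrm{Re}\,(p_1^*\omega_A\wedge p_2^*\overline{\omega_A}).$$

Under the identifications of [PV, §5.1], $r_v$ corresponds to $*_v$, up to an algebraic constant common to all $v$. So the conjecture, with $\overline{\mathbf Q}$-coefficients, says the following. If $z_1,\dots,z_d$ is a basis of the integral part of $\mathcal M$ and $R=(r_v(z_k))$, then the operators
$$\lambda_k=\sum_v (R^{-1})_{kv}\,*_v \tag{1}$$
preserve $H^*$.

### 1.2. Results

**Theorem 1.1.** *For every basis $\omega_1,\dots,\omega_d$ of $H^{d+1}$ there are classes $z_1,\dots,z_d\in\mathcal M$, integral away from $\Delta$, such that*
$$*_v\,\omega=\sum_{k=1}^d r_v(z_k)\,\omega_k\qquad\text{for every }v.$$
*In particular $R$ is invertible, and $\lambda_k\,\omega=\omega_k$.*

The $z_k$ are integral everywhere under a local condition:

> **(I)** For each place $w\mid\Delta$, the representation $\mathrm{Ad}^0V_\ell A\otimes\eta$ (with $w\nmid\ell$) has no invariants under $\mathrm{Gal}(\overline{F}_w/F_w)$.

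This holds at $w$ if the reduction is multiplicative, or if it is good and $w$ ramifies in $E$. For example, (H) and (I) hold for every semistable curve over $\mathbf Q$ and $E=\mathbf Q(\zeta_{p^n})$, with $p\equiv3\pmod 4$ and $p^n>3$. So $d$ can be arbitrarily large.

Write $x\sim y$ if $x/y\in\overline{\mathbf Q}^\times$.

**Theorem 1.2.** *Let $d=2$. Then $\lambda_1,\lambda_2$ preserve $H^*$ in all degrees, and*
$$L(\mathrm{Sym}^2A\otimes\eta,\,2)\ \sim\ \det\big(a_v\,r_v(z_k)\big)_{v,k}.$$

This is the formula predicted by Beilinson. The conjecture of [PV] is formulated under the assumption that the regulator is an isomorphism on integral classes. With that assumption we obtain:

**Corollary 1.3.** *Assume (I), and that the integral part of $\mathcal M$ has dimension at most $d$. Then the Prasanna–Venkatesh conjecture for $\Pi$, with $\overline{\mathbf Q}$-coefficients, holds for $H^d\to H^{d+1}$. It holds in all degrees if $d=2$. It also holds in all degrees if $d=3$ and one grants the Beilinson formula*
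$$\det R\sim \pi^d\,L(1,\mathrm{Ad}\,\pi_A\otimes\eta)/L(1,\mathrm{Ad}\,\pi_A). \tag{2}$$

### 1.3. The method, and earlier work

The link between $Y(K)$ and $A\times A$ is the first coherent cohomology of a Hilbert–Siegel variety in weight two. Two different theta lifts land there.

- The lift from $O(3,1)^d$ sends algebraic classes of degree $d+1$ to algebraic coherent classes (§4).
- The lift from a product of Shimura curves sends $\xi^A_v$ to a class whose coordinates are regulators at $v$ of cycles independent of $v$ (§5).
- The lifts of $*_v\omega$ and $\xi^A_v$ agree up to one algebraic constant, independent of $v$ (§6).

For the first two steps we multiply by holomorphic theta series, which enlarges the quadratic space. On the larger space a cycle becomes a boundary, or becomes rationally trivial. Dividing again produces a Čech cocycle.

For $d=1$ the result follows from Beilinson's theorem [Be] and known period formulas. The evidence in [PV, §9] for an intermediate degree uses analytic torsion. It requires the cuspidal cohomology to come from a single form, and holds up to a rotation. Guitart and Molina [GM] treat the extreme degrees for $\mathrm{GL}_2$.

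Horawa and Prasanna [HP] related the Bianchi case to coherent cohomology in Siegel weight two, and the choice of Yoshida lifts as a bridge follows them. Regulators of special higher cycles were studied through $\mathrm{Sp}_4$ by Garcia [Ga], and through Borcherds products by Ma [Ma]. Enlarging the quadratic space is Borcherds' embedding trick [Bo], and theta integrals over chains with boundary appear in Funke–Kudla [FK]. For recent work on rank two cases of Beilinson's conjecture see [ABH]. We know of no earlier result, for non-CM elliptic curves and $d\geq2$, identifying the intermediate period matrix with a regulator matrix.

### 1.4. What remains

We do not prove the full conjecture. The degrees $d+2,\dots,2d-2$ remain open for $d\ge4$, as do forms that are not base changes and the descent from $\overline{\mathbf Q}$ to $\mathbf Q$. We give no upper bound for motivic cohomology.

### 1.5. Notation

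The letter $v$ denotes a real place and $w$ a finite place of $F$. All $L$-functions omit their archimedean factors. Finite Schwartz functions take algebraic values, and levels are neat and are shrunk when convenient.

Fix a place $w_0\mid\Delta$. A Schwartz function $\phi$ on pairs of vectors is *regular* if $\det Q(x_{w_0})\neq0$ on its support. Here $Q(x)$ is half the Gram matrix.

By (H) there is an incoherent, totally definite quaternion algebra $\mathbb B$ over $\mathbf A_F$ that contains $\mathbf A_E$ and to which $\pi_A$ transfers. We fix one ramified at no more than one finite place. We write $B(v)$ for the algebra over $F$ obtained by splitting $\mathbb B$ at $v$.

## 2. Coherent cohomology in weight two

This section sets up the space in which the comparison takes place.

### 2.1. Algebraic classes

Put $G=\mathrm{GSp}_4/F$. Let $S$ be the quotient of $\mathfrak H_2^d$ by a congruence subgroup of $\mathrm{Sp}_4(F)$, or a finite union of such quotients. Let $\mathcal L$ be the line bundle of forms of weight one. Modular forms with algebraic Fourier coefficients define a model of $(S,\mathcal L)$ over $\overline{\mathbf Q}$.

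Call a class in $H^1(S^{\rm an},\mathcal L^2)$ *algebraic* if it comes from $H^1(S_{\overline{\mathbf Q}},\mathcal L^2)$. This notion is preserved by translation by $G(F)^+$.

**Lemma 2.1.** *Algebraic classes that are independent over $\overline{\mathbf Q}$ are independent over $\mathbf C$.*

*Proof.* We show that $H^1(S_{\mathbf C},\mathcal L^2)$ injects into analytic cohomology. Represent a class by a cocycle $c_{ij}$ on a cover by sets $\{\vartheta_i\ne0\}$, with $\vartheta_i$ modular forms. Suppose $c_{ij}=g_j-g_i$ with $g_i$ holomorphic. Then $\vartheta_i^ng_i$ is holomorphic on $S$ for large $n$, hence a modular form by Koecher's principle. So the $g_i$ are algebraic sections over $\mathbf C$. ∎

We shall compute classes as follows. Let $\vartheta_i$ be modular forms of one weight, with algebraic coefficients and no common zero on $S$. Suppose a $(0,1)$-form $\alpha$ satisfies $\vartheta_i\alpha=\bar\partial P_i$ for smooth modular $P_i$. Then
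$$P_{ij}=\vartheta_iP_j-\vartheta_jP_i \tag{3}$$
is a holomorphic modular form, and $[\alpha]$ is represented by $P_{ij}/\vartheta_i\vartheta_j$.

Suitable $\vartheta_i$ can be found in any nonzero family of forms that is stable under $\mathrm{Sp}_4(F_{w_0})$. Indeed, by strong approximation the common zero set of the family is invariant under a dense subgroup of $\mathrm{Sp}_4(F_\infty)$, so it is empty. Finitely many forms suffice, by noetherianity.

### 2.2. Yoshida lifts

For a quaternion algebra $B/F$ to which $\pi_A$ transfers, let $\Sigma^B$ be the theta lift to $G$ of $\pi_A^B\boxtimes(\pi_A^B\otimes\eta)$. Let $\mathcal A$ be the space of cusp forms on $\mathrm{PGSp}_4$ nearly equivalent to $\pi_A\boxplus(\pi_A\otimes\eta)$. We use the following known facts ([Ro], [We, Thm. 5.2], [GT]).

- **(Y1)** $\mathcal A=\bigoplus_B\Sigma^B$, and each summand is irreducible. The component $\Sigma^B_w$ is the unique irreducible quotient of the local theta lift, and it determines $B_w$.
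- **(Y2)** If $B_v$ is definite, then $\Sigma^B_v$ is the holomorphic limit of discrete series of weight two. It contains the $U(2)$-type $(2,2)$ once, and does not contain $(2,0)$. If $B_v$ is split, then $\Sigma^B_v$ is the generic limit. It contains $(2,0)$ once, and does not contain $(2,2)$.

Let $\mathcal H_v$ be the space of $\mathcal L^2$-valued $(0,1)$-forms that have coefficients in $\mathcal A$ and involve only the differentials $d\bar\tau_v$. Such forms have type $(2,0)$ at $v$ and $(2,2)$ elsewhere. Therefore
$$\mathcal H_v\simeq\bigoplus_B\Sigma_f^B, \tag{4}$$
where $B$ is split at $v$ and definite at the other real places. The summands are pairwise non-isomorphic, and their isomorphism classes do not depend on $v$.

**Lemma 2.2.** *A $\bar\partial$-exact form $\alpha\in\bigoplus_v\mathcal H_v$ is zero.*

*Proof.* By (Y2) we have $\bar\partial^*\alpha=0$, since $\bar\partial^*\alpha$ has type $(2,2)$ at every place. Suppose $\alpha=\bar\partial P$.

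Choose forms $\vartheta_i$ of large weight with no common zero on the Baily–Borel compactification. The sum of their pointwise norms is then bounded below. Hörmander's theorem gives smooth $L^2$ sections $P_i$ with $\bar\partial P_i=\vartheta_i\alpha$. The sections $\vartheta_iP-P_i$ are holomorphic, so they have moderate growth.

Hence $|P|$ is bounded by an $L^2$ function plus a function of moderate growth. Since $\alpha$ decreases rapidly, Stokes' theorem on the complete manifold $S$ gives $\|\alpha\|^2=\langle P,\bar\partial^*\alpha\rangle=0$. ∎

## 3. Theta forms

We recall the forms of Kudla and Millson [KM], in their description as Thom forms [Br].

Take a real quadratic space of signature $(p,q)$ with $q\le2$, and let $\mathbb D$ be its space of negative $q$-planes. A vector $x$ projects to a section $s_x$ of the tautological bundle. Let $\varphi^0(x)$ be the pull-back by $s_x$ of the Mathai–Quillen Thom form with Gaussian $e^{-2\pi|s|^2}$. Let $\psi^0(x)$ be the pull-back of half the contraction of that form with the radial vector field. Then
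$$t\,\partial_t\,\varphi^0(\sqrt t\,x)=d\psi^0(\sqrt t\,x).$$

For $q=0$ we have $\varphi^0=1$. For $q=1$,
$$\varphi^0=\sqrt2\,e^{-2\pi s^2}ds,\qquad \psi^0=\tfrac1{\sqrt2}\,s\,e^{-2\pi s^2}.$$
For $q=2$ the same derivative also equals $dd^c\nu^0(\sqrt t\,x)$, where $\nu^0=-e^{-2\pi|s_x|^2}$ and $dd^c\log|f|^2=\delta_{{\rm div} f}$ [Ku]. Dropping the superscript $0$ means multiplying by $e^{-2\pi Q(x)}$.

For a pair $x=(x_1,x_2)$ put $\varphi(x)=\varphi(x_1)\wedge\varphi(x_2)$. This form has scalar weight $(p+q)/2$ under the Weil representation. If $(u,u')$ is a positive orthonormal basis of $\mathbf R^2$, put
$$\psi^u(x)=\psi(xu)\wedge\varphi(xu'),\qquad \nu^u(x)=\nu(xu)\,\varphi(xu').$$
Let $\mathsf L_u$ be the lowering operator of the copy of $\mathrm{SL}_2$ attached to $u$, suitably normalized. The identities above give
$$\mathsf L_u\varphi=d\psi^u,\qquad\text{and, when }q=2,\qquad \mathsf L_u\varphi=dd^c\nu^u. \tag{5}$$
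The $\mathsf L_u$ span the antiholomorphic tangent space of $\mathfrak H_2$. So a $(0,1)$-form $\alpha$ on $S$ is determined by its components $\alpha^{v,u}$, normalized by $(\bar\partial P)^{v,u}=\mathsf L_{v,u}P$.

For a quadratic space $V/F$, let $\theta_V(\phi)$ be the theta kernel with $\varphi$ at every real place. Its $T$-th Fourier coefficient is
$$\sum_{Q(x)=T}\phi(x)\,\varphi^0(xy^{1/2}).$$
We write $\theta_V(\phi,\psi^u_v)$ or $\theta_V(\phi,\nu^u_v)$ when $\varphi$ is replaced at the place $v$.

Two properties will be used repeatedly.

- Thom forms are multiplicative. So $\theta_{V\oplus L}(\phi\otimes\phi')$ restricts to $\pm\theta_V(\phi)\wedge\theta_L(\phi')$, and the forms $\psi$ obey the Leibniz rule.
- If $x_1,x_2$ are independent, then $(s_{x_1},s_{x_2})$ is transverse to the zero section. As $t\to\infty$, the form $\varphi^0(\sqrt t\,x)$ tends to the current of its zero locus $\mathbb D_x$.

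## 4. Algebraic cycles on the manifold give algebraic coherent classes

Let $V_1$ be the space of Hermitian $2\times2$ matrices over $E$, with $Q=-\det$. It has signature $(3,1)$ at every real place. The arithmetic manifolds $Y_1$ of $\mathrm{SO}(V_1)$ map finitely to those of $\mathrm{PGL}_2/E$.

For a closed, rapidly decreasing $(d+1)$-form $\omega'$ on $Y_1$, put
$$\alpha(\phi,\omega')^{v,u}=\int_{Y_1}\theta_{V_1}(\phi,\psi_v^u)\wedge\omega'.$$

**Proposition 4.1.** *Suppose $\phi$ is regular and $[\omega']\in H_c^{d+1}(Y_1,\overline{\mathbf Q})$. Then these functions are the components of a closed $(0,1)$-form, and its class is algebraic.*

*Proof.* **Step 1: reduction to a cycle.** By Borel's theorem [B], $\omega'$ differs from the current of a compact $(2d-1)$-cycle with algebraic coefficients by $d\beta$, with $\beta$ rapidly decreasing. By (5), the term $d\beta$ contributes $\pm\bar\partial\int\theta_{V_1}(\phi)\wedge\beta$.

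So it suffices to treat the integral $\alpha_C$ over a rational cycle $C$ in one component of $Y_1$. The countably many loci $\mathbb D_x$, for $x$ in the support of $\phi$, have codimension $2d$. We may therefore assume that $C$ misses all of them.

**Step 2: the multipliers.** Choose an anisotropic ternary space $L'$ of signature $(2,1)$ at all real places. Choose a totally definite space $L''$ of odd dimension greater than $8d$, and put $L=L'\oplus L''$. The arithmetic quotients $C'$ of $\mathbb D_{L'}$ are compact of dimension $2d$. By [KM], the integrals
$$\vartheta=\int_{C'}\theta_L(\phi')$$
are holomorphic modular forms with algebraic coefficients. The family of all of them is stable under $\mathrm{Sp}_4(\mathbf A_f)$.

They are not all zero. A totally positive pair $x\in (L')^2$ has trivial stabilizer in $\mathrm{SO}(L')$. Take a Schwartz function whose restriction to the orbit of $x$ is the indicator of $Kx$, for a small level $K$. Then the coefficient of $\int_{C'}\theta_{L'}$ at $Q(x)$ counts a single point.

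By §2.1 we can choose $\vartheta_i=\int_{C_i'}\theta_L(\phi_i')$ with no common zero.

**Step 3: the primitives.** The space $W=V_1\oplus L$ has signature $(N,2)$ at every real place, with $N>8d$. For its arithmetic quotients $Y_W$ we have
$$H_{4d-1}(Y_W,\mathbf Q)=0.$$
Indeed, the Baily–Borel boundary has codimension at least $(N-1)d$. So in this degree ordinary cohomology agrees with intersection cohomology, and hence with $L^2$-cohomology (Looijenga, Saper–Stern). The latter is a sum of $(\mathfrak g,K)$-cohomology groups of unitary representations. For $\mathrm{SO}(N,2)$ these vanish in odd degrees below $N/2$ [VZ].

After passing to finite covers, we can thus write $C\times C_i'=\partial\mathsf C_i$ for a compact rational chain $\mathsf C_i$ in $Y_W$. Put
$$P_i=\int_{\mathsf C_i}\theta_W(\phi\otimes\phi_i').$$
By (5) and Stokes' theorem, $\mathsf L_{v,u}P_i$ is the integral of $\theta_W(\phi\otimes\phi'_i,\psi^u_v)$ over $C\times C_i'$. Only the Leibniz term of bidegree $(2d-1,2d)$ survives. Up to a sign independent of $i$, we get
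$$\bar\partial P_i=\vartheta_i\,\alpha_C .$$
In particular $\alpha_C$ is a closed $(0,1)$-form.

**Step 4: Fourier coefficients.** Let $(x,x')$ lie in the support of $\phi\otimes\phi_i'$. This pair is independent, because $x$ is. The locus $\mathbb D_{(x,x')}$ misses $C\times C_i'$, because $\mathbb D_x$ misses $C$. We may therefore assume that all these loci, which have codimension $4d$, miss the $(4d-1)$-skeleton of $\mathsf C_i$.

The $T$-th coefficient of $\vartheta_iP_j$ at $y=t\cdot1$ is a sum of terms
$$a_{\vartheta_i}(T-Q(X))\,(\phi\otimes\phi'_j)(X)\int_\sigma\varphi^0(\sqrt t\,X),$$
where $\sigma$ runs over lifts of the simplices of $\mathsf C_j$, with their rational weights. Only pairs $X\in W^2$ with $\mathrm{tr}\,Q(X)\le\mathrm{tr}\,T$ occur, the trace being taken down to $\mathbf Q$.

On the compact set $\sigma$ we therefore have $|s_X|^2\gg\|X\|^2$ for all but finitely many such $X$. The coefficients of $\vartheta_i$ grow polynomially, so these terms together tend to $0$ as $t\to\infty$. In each remaining term the integral tends to an integer, the degree of the section on $\sigma$.

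The coefficients of the holomorphic form $P_{ij}$ of (3) do not depend on $t$. Hence they are algebraic, and so is $[\alpha_C]$. ∎

## 5. Higher Chow cycles

We now run the same argument on Shimura varieties, with rational equivalences in place of bounding chains.

### 5.1. Setup

Let $V_2=\mathbb B$ with its reduced norm. Let $L=E_8\otimes F$ and $\mathbb W=V_2\oplus L_{\mathbf A}$. The incoherent spaces $V_2\subset\mathbb W$ give smooth projective Shimura varieties over $F$, and a morphism
$$\iota:X\to\tilde X,\qquad \dim X=2,\quad\dim\tilde X=10.$$
They carry special cycles $Z(T,\Phi)$ defined over $F$. At a real place $v$, the varieties, the morphism and the cycles are the usual ones for $B(v)\subset B(v)\oplus L$. This is the theory of conjugation of Shimura varieties; see [Gr], [BY].

The surface $X$ maps finitely to $\mathrm{Sh}\times\mathrm{Sh}$, where $\mathrm{Sh}$ is the Shimura curve of $\mathbb B^\times/\mathbf A_F^\times$. The space $\varinjlim\mathrm{Hom}^0(\mathrm{Jac}\,\mathrm{Sh},A)$ is a rational model of $\pi^{\mathbb B}_{A,f}$ [YZZ2, Ch. 3].

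The character $\eta\circ(\text{spinor norm})$ on the set of components gives a morphism $X\to\mathrm{Spec}\,E$. We normalize it to agree with the reflex structure on the CM cycle attached to $E\subset\mathbb B$. Two maps $f_1,f_2:\mathrm{Sh}\to A$ then give
$$p:X\to(A\times A)_E .$$

The complex surface $X_v$ has two halves, lying over the two embeddings of $E$ above $v$. Let $\xi_v$ be $p^*\xi^A_v$ on the half over our chosen embedding, and $-p^*\xi_v^A$ on the other. This is a harmonic form belonging to $\pi_A^{B(v)}\boxtimes(\pi_A^{B(v)}\otimes\eta)$. Define $\beta_v$ to have the components
$$\beta_v^{v,u}=\int_{X_v}\theta_{B(v)}(\phi,\nu^u_v)\wedge\xi_v,$$
and no components at other places.

Call $(\phi,f_1,f_2)$ *unramified outside $\Delta$* if, for each $w\nmid\Delta$, the function $\phi_w$ is a multiple of the indicator of $\Lambda_w^2$ for a lattice $\Lambda_w$ that is self-dual up to a scalar, and $f_1\otimes f_2$ is fixed by the stabilizer of $\Lambda_w$.

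**Proposition 5.1.** *Suppose $\phi$ is regular and $(\phi,f_1,f_2)$ is unramified outside $\Delta$. Then $\beta_v$ is a closed $(0,1)$-form. There are algebraic classes $h_j$, and classes $z_j\in\mathcal M$ integral away from $\Delta$, all independent of $v$, such that*
$$[\beta_v]=\sum_j r_v(z_j)\,h_j\qquad\text{for all }v.$$

The proof occupies the rest of this section.

### 5.2. The primitives

Choose $\vartheta_i=\theta_L(\phi_i')$, of weight $4$, with no common zero. By §2.1 we need vary $\phi_i'$ only at $w_0$. Since $L$ is split at every finite place, we can therefore arrange that each $\Phi_i=\phi\otimes\phi_i'$ is fixed by one level that is hyperspecial outside $\Delta$.

By [VZ], $H^2(\tilde X_v)$ is of type $(1,1)$, so it is spanned by divisor classes. Since $A$ has no complex multiplication, divisor classes on $A\times A$ have no component in $\mathrm{Sym}^2h^1(A)$. Hence
$$p_*\iota^*H^2(\tilde X_v)\ \text{ has no component in }\mathrm{Sym}^2h^1(A). \tag{6}$$

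Let $\mathsf G$ be the Hodge-theoretic operator on closed $(2,2)$-currents of $\tilde X_v$ for which $dd^c\mathsf Gu$ equals $u$ minus its harmonic part. Put
$$\mathsf h_v(u)=\int_{X_v}\iota^*(\mathsf Gu)\wedge\xi_v .$$

The operator $\mathsf G$ is pseudodifferential. So $\mathsf h_v$ is defined and sequentially continuous on currents whose wave front set lies in the conormal bundles of finitely many submanifolds transverse to $\iota$. The special cycles for $\Phi_i$ are transverse to $\iota$, because $\phi$ is regular. The convergence $\varphi^0(\sqrt t\,x)\to\delta_{\mathbb D_x}$ holds in this topology, and pull-back of such Green currents agrees with that of arithmetic intersection theory [BGS].

A $dd^c$-closed current is harmonic modulo $\mathrm{im}\,\partial+\mathrm{im}\,\bar\partial$. So (6) gives
$$\mathsf h_v(dd^cg)=\int_{X_v}\iota^*g\wedge\xi_v. \tag{7}$$
Put $P_{i,v}=\mathsf h_v(\theta_{\mathbb W}(\Phi_i))$. By (5) and (7),
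$$\bar\partial P_{i,v}=\vartheta_i\,\beta_v .$$
In particular $\beta_v$ is a closed $(0,1)$-form.

Let $Z_i=\sum_TZ(T,\Phi_i)q^T$, a formal series of cycles of codimension two, and put $Z_{ij}=\vartheta_iZ_j-\vartheta_jZ_i$. Letting $y\to\infty$ as in Step 4 of §4 gives, coefficient by coefficient,
$$P_{ij,v}=\mathsf h_v(Z_{ij}). \tag{8}$$

### 5.3. The cycles

Let $M_k$ be the space of modular forms of weight $k$ with algebraic coefficients, at a level fixing all the data. Let $\Lambda$ be a linear form on $\bigoplus_{i<j}M_{10}$ that kills the coboundaries $(\vartheta_im_j-\vartheta_jm_i)$, for $m_i\in M_6$. Write $\Lambda$ as a finite combination of Fourier coefficients, and put
$$Z=\Lambda\big((Z_{ij})\big).$$
This cycle has two properties.

1. *It is rationally equivalent to zero.* By Proposition A.1 in the appendix, the class of $Z_i$ lies in $M_6\otimes\mathrm{CH}^2(\tilde X)$.
2. *Its pull-back is the zero cycle.* The complex uniformization gives $\iota^*Z_i=\vartheta_i\sum_TZ(T,\phi)q^T$ as series of cycles. So $\iota^*Z_{ij}=0$.

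Thus a rational equivalence for $Z$ restricts to a higher Chow cycle on $X$. We carry this out over $\mathcal O_F[1/\Delta]$.

The varieties have smooth projective canonical models $\mathcal X\to\tilde{\mathcal X}$ over that ring, with étale towers at $w_0$ [Ki]. The map $p$ extends, by the Néron property.

**Lemma 5.2.** *The closure $\overline Z$ of the support of $Z$ meets each closed fibre of $\mathcal X$ in finitely many points.*

*Proof.* The tower at $w_0$ gives a local system $\mathbb W_{w_0}$ on $\tilde{\mathcal X}$. It restricts to $V_{2,w_0}\oplus L_{w_0}$ on $\mathcal X$.

On a finite cover of each special cycle this local system has two sections. In any trivialization coming from the level structure, they form a point of the support of $\Phi_{i,w_0}$. The sections extend to the normalization of the closure.

Suppose a curve in a geometric closed fibre of $\mathcal X$ maps into $\overline Z$. By regularity, a finite index subgroup of its monodromy fixes a basis of a nondegenerate plane in $V_{2,w_0}$. That subgroup is abelian.

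On the other hand, the curve dominates a component of the reduction of $\mathrm{Sh}$ under one of the two projections. The monodromy of such a component is open in $\mathbb B_{w_0}^\times/F_{w_0}^\times$, because the tower is smooth and proper and so has the same geometric components in every fibre. This is a contradiction. ∎

By linearity we may treat $Z$ as having rational coefficients. Choose a $K_1$-chain $c$ on $\tilde X$ with divisor $Z$. On $\tilde{\mathcal X}$ its divisor is the closure of $Z$ plus a sum $\sum_w\mathsf V_w$, where $\mathsf V_w$ is a divisor in the fibre at $w$. Together with the current $-\log|c|^2$, this cycle represents zero in the arithmetic Chow group [GS].

Pull this relation back to $\mathcal X$. By Lemma 5.2 and property 2, the closure of $Z$ contributes nothing. We obtain a $K_1$-chain $c'$ on $\mathcal X$ with
$$\mathrm{div}\,c'=\sum_w\iota^*\mathsf V_w,\qquad \log|c'|^2\equiv\iota^*\log|c|^2\pmod{\mathrm{im}\,\partial+\mathrm{im}\,\bar\partial}$$
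at all real places at once. On the generic fibre, $c'$ is a class in $\mathrm{CH}^2(X,1)_{\mathbf Q}$. Let $z_\Lambda\in\mathcal M$ be the projection of $p_*c'$.

By (7) and (8), the two halves of $X_v$ contributing equally,
$$\Lambda\big((P_{ij,v})\big)=\mathsf h_v(Z)=\int_{X_v}\log|c'|^2\wedge\xi_v=4\,r_v(z_\Lambda). \tag{9}$$

The residue of $z_\Lambda$ at a place over $w\nmid\Delta$ is the projection of $p_*\iota^*\mathsf V_w$. By smooth proper base change and (6), its $\ell$-adic class vanishes. Over a finite field, a homologically trivial divisor is torsion. So $z_\Lambda$ is integral away from $\Delta$.

Finally, choose a basis of the finite-dimensional space of cocycles in $\bigoplus M_{10}$ modulo coboundaries, and let $\Lambda$ run over linear forms dual to it. Then (9) gives Proposition 5.1. ∎

## 6. Comparison of the two lifts

We compare the two lifts through a Bessel period. On both sides it unfolds to the same central $L$-value. We must also check that the constant does not depend on $v$.

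### 6.1. The lifts as equivariant maps

The group $\mathrm{GSO}(V_1)$ consists of the maps $x\mapsto s\,g\,x\,{}^t\bar g$, with $g\in\mathrm{GL}_2(E)$ and $s\in F^\times$. Let it act on $\tau_1=\Pi_f$ through $g$. The group $\mathrm{GSO}(V_2)$ consists of the maps $x\mapsto b_1xb_2^{-1}$, and acts on $\tau_2=\pi^{\mathbb B}_{A,f}\boxtimes(\pi^{\mathbb B}_{A,f}\otimes\eta)$.

Let $G_w^+\subset G(F_w)$ be the subgroup whose similitude factors are those of $V_{i,w}$. Put
$$\mathcal U_{i,w}=\mathrm{Ind}_{G_w^+}^{G(F_w)}\big(\mathcal S(V_{i,w}^2)\otimes\tau_{i,w}\big)_{\mathrm{SO}(V_{i,w})},\qquad \mathcal U_i={\bigotimes}'_w\,\mathcal U_{i,w}.$$
These modules are defined over $\overline{\mathbf Q}$. We use algebraic Haar measures at finite places.

The similitude theta correspondence extends $\alpha$ and $\beta_v$ to $G(\mathbf A_f)$-equivariant maps
$$e_1(\,\cdot\,,\omega'):\mathcal U_1\to\bigoplus_v\mathcal H_v\quad(\omega'\in H^{d+1}\otimes\mathbf C),\qquad e_{2,v}:\mathcal U_2\to\Sigma^{B(v)}_f\subset\mathcal H_v .$$
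The first lift is cuspidal because $\Pi$ is not the base change of a form with central character $\eta$. It lies in $\mathcal A$ by the unramified correspondence [HST]. Put $e_{1,v}=e_1(\,\cdot\,,*_v\omega)$. For reasons of degree it takes values in $\mathcal H_v$.

We normalize $\omega$ as follows. On upper half-space put
$$\mathcal F(z,h)=\rho K_1(\rho)\,e^{2\pi i(z+\bar z)},\qquad \rho=4\pi h .$$
This function is harmonic. Let $\omega^W$ have archimedean Whittaker function $\bigwedge_vd\mathcal F$, and algebraic finite Whittaker functions.

Since $\int_0^\infty d(\rho K_1(\rho))=-1$, the modular symbols of $\omega^W$ against finite order characters $\chi$ of $E$ are algebraic multiples of $L(\frac12,\Pi\otimes\chi)$. By Shimura [Sh], these values are algebraic multiples of
$$\Omega=\pi^{-d}L(1,\mathrm{Ad}\,\pi_A).$$
By Rohrlich [Roh], they are not all zero. So we may take $\omega=\omega^W/\Omega$.

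### 6.2. Bessel periods

Both $V_1$ and $V_2$ contain $E$ with its norm form; in $V_1$ it is the off-diagonal part. Put $x_0=(1,\sqrt{-D})$ and $T_0=Q(x_0)$. The torus $E^\times$ embeds in $G$ as similitudes of $T_0$.

Say that a character $\mu$ of $\mathbf A_E^\times/E^\times\mathbf A_F^\times$ has *type $v$* if it is $t/\bar t$ at $v$ and trivial at the other archimedean places.

Let $g_t$ be the element of the archimedean Siegel Levi that takes $x_0$ to $\sqrt t\,(1,i)$ at every place. For $\alpha\in\mathcal H_v$ and $u=(1,0)$, define
$$b_\mu(\alpha)=\lim_{t\to\infty}t^{1-2d}e^{4\pi dt}\int_{\mathbf A_E^\times/E^\times\mathbf A_F^\times}\alpha^{v,u}_{T_0}(s\,g_t)\,\mu(s)\,ds ,$$
using the probability measure. The existence of the limit is part of the next proof.

Define local functionals on $\tau_{i,w}$ as follows. Let $\ell_{1,w}$ be the Hecke zeta integral at the centre, and let
$$\ell_{2,w}(f_1\otimes f_2)=\text{a multiple of }\int_{E_w^\times/F_w^\times}(sf_1,f_2)\,\mu_w(s)\,ds .$$
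Both are normalized by the usual local $L$-factors. With $J_i=\mathrm{SO}(E^\perp)\subset\mathrm{SO}(V_i)$, put
$$B_{i,w}(\phi\otimes f)=\int_{J_i\backslash\mathrm{SO}(V_i)}\phi(h^{-1}x_0)\,\ell_{i,w}(hf)\,dh .$$
Extend $B_{i,w}$ by zero on the other coset of $G_w^+$. The integral is a finite sum, and it equals $1$ on unramified data for almost all $w$.

**Proposition 6.1.** *There are $c_1,c_2\in\overline{\mathbf Q}^\times$, independent of $v$, such that for all $\mu$ of type $v$ and all pure tensors $\mathsf u\in\mathcal U_i$,*
$$b_\mu(e_{i,v}(\mathsf u))=c_i\,\frac{L(\frac12,\Pi\otimes\mu)}{\pi\,\Omega}\,\prod_wB_{i,w}(\mathsf u_w).$$

*Proof.* The pairs with moment $T_0$ form one rational orbit, with stabilizer $J_i$. A scaled space $aV_1$ represents $T_0$ only if $a$ is a norm from $E$, so the other cosets of $G^+$ contribute nothing.

Unfolding therefore gives the finite integrals defining $B_{i,w}$ and an archimedean Gaussian integral, applied to a period over $J_i\cdot E^\times$. Periods of translates grow polynomially, so we may evaluate the Gaussian integral by Laplace's method.

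**The case $i=1$.** The period is the Hecke integral over $\mathbf A_E^\times/E^\times$. At a place other than $v$, the form $\varphi^0$ concentrates on the geodesic $z=0$, and the local factor is $\pm1$.

At $v$, let $s_1,s_2$ be the sections attached to the vectors $1$ and $i$. The form to be paired with $*d\mathcal F$ is
$$t\,s_1\,e^{-2\pi t(s_1^2+s_2^2)}\,ds_2 .$$
Now $\int t\,s_1^2\,e^{-2\pi t(s_1^2+s_2^2)}ds_1ds_2=1/(8\pi t)$, and the Hessian of $s_2$ vanishes along the geodesic. So the leading term is a fixed algebraic multiple of $(\pi t)^{-1}$ times the integral along the geodesic of the mixed normal derivative $h^2\partial_x\partial_y\mathcal F$, where $z=x+iy$.

After rotating $\mathcal F$ through an angle $\theta$, this derivative is $\frac12\rho^3K_1(\rho)\sin2\theta$. Since $\int_0^\infty\rho^2K_1(\rho)\,d\rho=2$, its integral is $\sin2\theta$. The average of this against $\mu_v=e^{2i\theta}$ is $i/2\neq0$.

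The Koszul sign in $*_v$ cancels the sign from moving the odd form $\psi_v^u$ into position. So the constant is independent of $v$.

**The case $i=2$.** The definite places contribute $1$. At $v$, the form $\varphi^0$ concentrates on the graph of $i\in E_v$ in the product of two upper half-planes. Along that graph, $\nu^0$ concentrates at the CM point, with total mass a fixed nonzero algebraic multiple of $1/t$. The two components of the domain are exchanged by complex conjugation and contribute equally.

Write $f_j^*\omega_A=\mathsf f_j\,d\zeta$, with $d\zeta$ of unit length. The value of $\xi_v$ on the graph is a fixed algebraic multiple of
$$a_v^{-1}(\mathsf f_1\bar{\mathsf f}_2-\bar{\mathsf f}_1\mathsf f_2).$$
Its sign is the same for all $v$, by our normalization of $X\to\mathrm{Spec}\,E$. The character $\mu_v$ selects one of the two terms, again in the same way for all $v$. The period is then the product of two toric periods, against $\mu$ and $\mu^{-1}$.

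We have
$$\int_{\mathrm{Sh}_v}\mathsf f_1\bar{\mathsf f}_2\,d\mathrm{vol}=a_v\cdot(f_1\circ f_2^\vee),\qquad \mathrm{vol}(\mathrm{Sh}_v)=2\pi\deg K_{\mathrm{Sh}} .$$
So the Petersson pairing for the probability measure, divided by $a_v$, is $(2\pi)^{-1}$ times a rational pairing $(f_1,f_2)$ that does not depend on $v$.

Now apply Waldspurger's formula [Wa], [YZZ2, Thm. 1.4]. The archimedean matrix coefficient integrals are volumes, and $\zeta_F(2)\sim\pi^{2d}$, $L(1,\eta)\sim\pi^d$. So the product of the two toric periods, divided by $a_v$, is a fixed algebraic multiple of
$$\frac1\pi\cdot\frac{\pi^d\,L(\frac12,\Pi\otimes\mu)}{L(1,\mathrm{Ad}\,\pi_A)}\,\prod_w\ell_{2,w}(f_1\otimes f_2).$$
This is the assertion. ∎

The same unfolding applies to the other summands of (4), with $\mathbb B$ replaced by the corresponding algebra.

### 6.3. Choice of characters

At each finite place $w$ that does not split in $E$, fix a character $\mu_w$ of the compact group $E_w^\times/F_w^\times$ such that $\pi^{\mathbb B}_{A,w}\otimes\mu_w$ has a fixed vector. Take $\mu_w=1$ for $w\nmid\Delta$.

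**Lemma 6.2.** *Let $v$ be a real place and $w_1$ a split place. There is a character $\mu$ of type $v$, with these components at the nonsplit places and unramified outside $\Delta w_1$, such that $L(\frac12,\Pi\otimes\mu)\ne0$.*

*Proof.* Choose a nonzero form $\mathsf f\in\pi_A^{B(v)}$ that is spherical outside $\Delta$ and transforms by the inverses of the prescribed characters at all nonsplit places, including the archimedean ones.

Suppose all its translates at $w_1$ vanish on $\mathbf A_E^\times$. By strong approximation, $\mathsf f$ then vanishes on the kernel of $\eta\circ\mathrm{nrd}$. This gives $\pi_A\simeq\pi_A\otimes\eta$, which is false.

So some translate has a nonzero toric period against a character $\mu$ of the required kind. Waldspurger's formula completes the proof. ∎

For such $\mu$, all the functionals $B_{i,w}$ are nonzero. By the dichotomy of Tunnell and Saito, $b_\mu$ vanishes on every summand of (4) other than $\Sigma_f:=\Sigma_f^{B(v)}$.

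### 6.4. The identity

**Proposition 6.3.** *There are algebraic vectors $\mathsf u_i\in\mathcal U_i$, regular at $w_0$, with $\mathsf u_2$ unramified outside $\Delta$, and a constant $\kappa\in\overline{\mathbf Q}^\times$, such that*
$$e_{1,v}(\mathsf u_1)=\kappa\,e_{2,v}(\mathsf u_2)\neq0\qquad\text{for every }v.$$

*Proof.* **Choice of $\mathsf u_2$.** By (Y1), $e_{2,v}$ is a nonzero multiple of the tensor product of the local quotient maps $\mathcal U_{2,w}\to\Sigma_w$. These do not depend on $v$. By Proposition 6.1, each $B_{2,w}$ factors through $\Sigma_w$.

For $w\nmid\Delta$, take $\mu$ unramified at $w$. Then $B_{2,w}$ is nonzero on a Levi translate of the unramified vector, because the embeddings of the unimodular lattice $\mathcal O_{E,w}$ in $M_2(\mathcal O_w)$ form a single orbit. At $w_0$, the functional $B_{2,w_0}$ sees only the restriction of $\phi$ to $Q(x)=T_0$.

So we can choose a pure tensor $\mathsf u_2$ as required, with $e_{2,v}(\mathsf u_2)\ne0$ for all $v$.

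**Split places.** Here $V_{1,w}\simeq V_{2,w}$ by an isometry that is the identity on $E_w$. Both $\tau_{1,w}$ and $\tau_{2,w}$ are $\pi_{A,w}\boxtimes\pi_{A,w}$. In Kirillov models, for every unitary $\chi$,
$$\int\!\!\int W_1(sa)\,W_2(a)\,\chi(s)\,d^\times a\,d^\times s=\int W_1\chi\ \cdot\int W_2\chi^{-1}.$$
So there is an algebraic isomorphism $\mathcal U_{1,w}\simeq\mathcal U_{2,w}$ that matches $B_{1,w}$ with $B_{2,w}$ for *all* $\mu_w$ at once. Let $\mathsf u_{1,w}$ correspond to $\mathsf u_{2,w}$.

**Nonsplit places.** Take one character $\mu$ from Lemma 6.2. For $i=1,2$, consider the space of functions
$$g\mapsto b_\mu(g\cdot e_{i,v}(\mathsf u)),\qquad \mathsf u\in\mathcal U_i .$$
Both spaces are nonzero, by Proposition 6.1. Both lie in the Bessel model of the irreducible representation $\Sigma_f$, so they are equal. Hence the two local spaces of functions $g\mapsto B_{i,w}(g\mathsf u_w)$ are equal.

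They are defined over $\overline{\mathbf Q}$, so there is an algebraic $\mathsf u_{1,w}$ with the same function as $\mathsf u_{2,w}$. At almost all $w$ the unramified vector will do, since both functions are spherical and take the value $1$ at the identity.

**Conclusion.** Put $\mathsf u_1=\otimes_w\mathsf u_{1,w}$ and $\kappa=c_1/c_2$. For each $v$, choose $\mu$ of type $v$ as in Lemma 6.2. Its nonsplit components do not depend on $v$, and its split components do not affect the matching. So Proposition 6.1 gives
$$b_\mu\big(g\cdot(e_{1,v}(\mathsf u_1)-\kappa\,e_{2,v}(\mathsf u_2))\big)=0\qquad\text{for all }g\in G(\mathbf A_f).$$
Thus the $\Sigma_f$-component of $e_{1,v}(\mathsf u_1)$ is $\kappa\,e_{2,v}(\mathsf u_2)$.

Apply to $\mathsf u_1$ an algebraic Hecke operator that projects (4), at the given level, onto $\Sigma_f$. It can be chosen independent of $v$. Then apply the operator from the Siegel unipotent radical at $w_0$ that cuts $Q(x)$ down to a compact open set of nonsingular matrices, chosen so that $\mathsf u_2$ is fixed. This makes $\mathsf u_1$ regular and proves the proposition. ∎

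## 7. Proofs of the theorems

### 7.1. Proof of Theorem 1.1

Take $\mathsf u_1,\mathsf u_2$ from Proposition 6.3, and let $S$ be the adelic Hilbert–Siegel variety at a level fixing both.

On each component of $S$, the form $e_1(\mathsf u_1,\omega_k)$ is a finite sum of $G(F)^+$-translates of forms to which Proposition 4.1 applies. Here we use that cuspidal classes lift rationally to compactly supported cohomology. So its class $\alpha_k$ is algebraic.

Likewise, on each component $e_{2,v}(\mathsf u_2)$ is a form $\beta_v$, for data that are independent of $v$ and satisfy the hypotheses of Proposition 5.1.

Write $*_v\omega=\sum_kR_{vk}\omega_k$. We obtain
$$\sum_kR_{vk}\,\alpha_k=\kappa\,[e_{2,v}(\mathsf u_2)]=\kappa\sum_jr_v(z_j')\,h_j\qquad\text{for all }v,$$
with $h_j$ algebraic and $z_j'\in\mathcal M$ integral away from $\Delta$.

By Lemma 2.2, the $d$ classes in the middle are linearly independent. Hence so are the $\alpha_k$. Choose $\overline{\mathbf Q}$-linear forms $l_k$ on the algebraic classes that are dual to the $\alpha_k$, and extend them $\mathbf C$-linearly by Lemma 2.1. Then
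$$R_{vk}=r_v(z_k),\qquad z_k=\kappa\sum_jl_k(h_j)\,z'_j .\qquad∎$$

### 7.2. Integrality at $\Delta$

Assume (I), and let $w\mid\Delta$. By local duality, every class in $H^1(F_w,\mathrm{Ad}^0V_\ell A\otimes\eta(1))$ is unramified.

For classes in $\mathcal M$, being unramified implies being integral (compare [Sc]). Indeed, integrality can be checked after a finite extension. Then $A\times A$ has a regular model whose special fibre is an abelian surface or a union of toric surfaces. In either case $\mathrm{CH}_1\otimes\mathbf Q$ of the fibre injects into its $\ell$-adic homology, so the residue vanishes.

### 7.3. Proofs of Theorem 1.2 and Corollary 1.3

Cup product gives a perfect $\overline{\mathbf Q}$-valued pairing $H^j\times H^{3d-j}\to\overline{\mathbf Q}$. The operators $*_v$ are self-adjoint for it, up to sign. Put
$$\mathsf N=\int\omega\wedge *_1\cdots *_d\,\omega .$$

The Rankin–Selberg formula gives $\|\omega^W\|^2\sim\pi^{-d}L(1,\mathrm{Ad}\,\Pi)$. Here the archimedean integral is $\int_0^\infty\rho^3(K_0^2+K_1^2)\,d\rho=1$, and $\mathrm{vol}\,Y(K)\sim\pi^{-2d}\zeta_E(2)$. Dividing by $\Omega^2$, we find
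$$\mathsf N\sim\pi^d\,L(1,\mathrm{Ad}\,\pi_A\otimes\eta)/L(1,\mathrm{Ad}\,\pi_A).$$

By (1), $\lambda_1\cdots\lambda_d\,\omega=(\det R)^{-1}*_1\cdots*_d\,\omega$. So this class is algebraic exactly when (2) holds. In that case the classes $\prod_{j\ne k}\lambda_j\,\omega$ are also algebraic, since up to algebraic factors they are dual to the $\omega_k$. Thus, for $d\le3$, formula (2) implies that the $\lambda_k$ preserve $H^*$ in all degrees.

Now let $d=2$. The Gram matrix of $*_1\omega,*_2\omega$ for the cup product has zero diagonal and off-diagonal entries $\pm\mathsf N$. The Gram matrix of $\omega_1,\omega_2$ is algebraic and invertible. Therefore $(\det R)^2\sim\mathsf N^2$, which proves (2).

By (H), $\pi_A$ is square-integrable at a finite place. So the factorization of Petersson norms [Ha] applies and gives $L(1,\mathrm{Ad}\,\pi_A)\sim\pi^2a_1a_2$. Substituting this in (2) proves Theorem 1.2.

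Under the hypotheses of Corollary 1.3, the $z_k$ are integral and independent, so they form a basis of the integral part of $\mathcal M$. The corollary follows. ∎

## Appendix A. Modularity in codimension two

Yuan, Zhang and Zhang [YZZ1] prove that the generating series of special cycles is modular provided it converges. We supply the convergence that we need, by adapting the method of Pollack [Po] to totally real fields.

**Proposition A.1.** *For every $\Phi$ and every linear form $l$ on $\mathrm{CH}^2(\tilde X)_{\mathbf C}$, the series $\sum_T l(Z(T,\Phi))\,q^T$ is a modular form of weight $6$, for the level fixing $\Phi$.*

*Proof.* Write $a(T,\Phi)=l(Z(T,\Phi))$. By [YZZ1, Thm. 1.2] it suffices to prove polynomial growth. We use three unconditional facts from that paper.

- The coefficients are equivariant under the Siegel parabolic.
- The Fourier–Jacobi coefficients are Jacobi forms, equivariantly in $\Phi$. They are built from generating series of divisors, which converge.
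- The singular coefficients are equivalent under $\mathrm{GL}_2(F)$ to coefficients of a divisor series times the Hodge class. So they grow polynomially.

Let $\mathcal P$ be the finite set of translates of $\Phi$ by $m_j\,\mathrm{Sp}_4(\widehat{\mathcal O}_F)$, where the $m_j$ represent the classes of the Levi $\mathrm{GL}_2$. Put
$$\mathsf A(X)=1+\max\{|a(T,\Psi)|:\ \Psi\in\mathcal P,\ T\gg0,\ N\det T\le X\}.$$
By the Iwasawa decomposition, enlarging $\mathcal P$ by finitely many translates replaces this by at most $C\mathsf A(CX)$. Below, $C$ denotes constants independent of $T$.

Let $N\det T\le X$. By reduction theory we may assume, after such an enlargement, that the upper left entry $m$ of $T$ satisfies $Nm\le CX^{1/2}$. The Jacobi form of index $m$ has a theta decomposition
$$h=\sum_n h_nq^n,$$
where $h$ is a vector with $O(Nm)$ entries. These entries are the coefficients $a(T')$ for matrices $T'$ with upper left entry $m$ and determinant $mn$.

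The function $\|h\|\,(Ny)^{11/4}$ is invariant under a congruence subgroup independent of $m$. Choose finitely many translates of a region $\{y_v\ge c_0\text{ for all }v\}$ that cover the quotient. Let $M$ be the supremum of the corresponding translates of $h$ on that region. For $h$ and each of these translates, invariance gives
$$\|h_n\|\le CM\,\big(1+(Ny)^{-11/2}\big)\,e^{2\pi\,\mathrm{tr}(ny)}\qquad\text{for all }y\gg0. \tag{10}$$

There are $O(Nm\cdot B^d)$ exponents $n$ with trace at most $B$. Use (10) with $y=c_0/2$, and take $B=C\log(2+Nm)$. Then the terms with $\mathrm{tr}\,n>B$ contribute at most $M/2$ on the region. Hence $M$ is at most a power of $2+Nm$ times the largest coefficient with $\mathrm{tr}\,n\le B$.

Those coefficients are singular or satisfy $N\det T'\le Nm\cdot B^d$. Applying (10) again, with $y=n^{-1}$, we obtain for large $X$
$$\mathsf A(X)\le X^C\,\mathsf A(X^{2/3}).$$
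Iteration gives $\mathsf A(X)=O(X^{3C})$. ∎

## References

- [ABH] L. A'Campo, H. Bekki, A. Horawa, *On a rank-two case of Beilinson's conjecture*, arXiv:2612.03407.
- [Be] A. Beilinson, *Higher regulators and values of L-functions*, J. Soviet Math. 30 (1985).
- [BGS] J.-M. Bismut, H. Gillet, C. Soulé, *Bott–Chern currents and complex immersions*, Duke Math. J. 60 (1990); *Complex immersions and Arakelov geometry*, Grothendieck Festschrift I.
- [Bo] R. Borcherds, *Automorphic forms with singularities on Grassmannians*, Invent. Math. 132 (1998).
- [B] A. Borel, *Stable real cohomology of arithmetic groups II*, Progr. Math. 14 (1981).
- [Br] R. Branchereau, *The Kudla–Millson form via the Mathai–Quillen formalism*, Canad. J. Math. (2024).
- [BY] J. Bruinier, T. Yang, *CM values of automorphic Green functions on orthogonal groups over totally real fields*, arXiv:1004.3720.
- [FK] J. Funke, S. Kudla, *On some incomplete theta integrals*, Compos. Math. 155 (2019).
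- [GT] W. T. Gan, S. Takeda, *Theta correspondences for GSp(4)*, Represent. Theory 15 (2011).
- [Ga] L. Garcia, *Regularized theta lifts and (1,1)-currents on GSpin Shimura varieties*, arXiv:1409.7353, and its sequel arXiv:1409.7356.
- [GS] H. Gillet, C. Soulé, *Arithmetic intersection theory*, Publ. Math. IHÉS 72 (1990).
- [Gr] B. Gross, *Incoherent definite spaces and Shimura varieties*, arXiv:2005.05188.
- [GM] X. Guitart, S. Molina, *Periods of modular forms and applications to the conjectures of Oda and of Prasanna–Venkatesh*, arXiv:2507.05021.
- [Ha] M. Harris, *L-functions of 2×2 unitary groups and factorization of periods of Hilbert modular forms*, J. Amer. Math. Soc. 6 (1993).
- [HST] M. Harris, D. Soudry, R. Taylor, *l-adic representations associated to modular forms over imaginary quadratic fields I*, Invent. Math. 112 (1993).
- [HP] A. Horawa, K. Prasanna, *Motivic action for Siegel modular forms*, arXiv:2307.04115.
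- [Ki] M. Kisin, *Integral models for Shimura varieties of abelian type*, J. Amer. Math. Soc. 23 (2010). For $p=2$: W. Kim, K. Madapusi Pera, Forum Math. Sigma 4 (2016). For global models: T. Lovering, Algebra Number Theory 11 (2017). For properness: K. Madapusi Pera, Ann. Sci. ÉNS 52 (2019).
- [Ku] S. Kudla, *Central derivatives of Eisenstein series and height pairings*, Ann. of Math. 146 (1997).
- [KM] S. Kudla, J. Millson, *Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables*, Publ. Math. IHÉS 71 (1990).
- [Ma] S. Ma, *Borcherds products approximating Gersten complex*, arXiv:2601.13643.
- [Po] A. Pollack, *Automatic convergence for Siegel modular forms* (2024); *Automatic convergence for holomorphic modular forms*, arXiv:2603.00838.
- [PV] K. Prasanna, A. Venkatesh, *Automorphic cohomology, motivic cohomology, and the adjoint L-function*, Astérisque 428 (2021). Section numbers refer to the 2016 preprint.
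- [Ro] B. Roberts, *Global L-packets for GSp(2) and theta lifts*, Doc. Math. 6 (2001).
- [Roh] D. Rohrlich, *Nonvanishing of L-functions for GL(2)*, Invent. Math. 97 (1989).
- [Sc] A. Scholl, *Integral elements of K-theory and products of modular curves II*, preprint (2007).
- [Sh] G. Shimura, *The special values of the zeta functions associated with Hilbert modular forms*, Duke Math. J. 45 (1978).
- [VZ] D. Vogan, G. Zuckerman, *Unitary representations with nonzero cohomology*, Compos. Math. 53 (1984).
- [Wa] J.-L. Waldspurger, *Sur les valeurs de certaines fonctions L automorphes en leur centre de symétrie*, Compos. Math. 54 (1985).
- [We] R. Weissauer, *Endoscopy for GSp(4) and the cohomology of Siegel modular threefolds*, Lecture Notes in Math. 1968.
- [YZZ1] X. Yuan, S.-W. Zhang, W. Zhang, *The Gross–Kohnen–Zagier theorem over totally real fields*, Compos. Math. 145 (2009).
- [YZZ2] X. Yuan, S.-W. Zhang, W. Zhang, *The Gross–Zagier formula on Shimura curves*, Ann. of Math. Studies 184.
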